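\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dd}{\mathbf{d}}

\title[Sharp multiscale rates in the Wasserstein space]{Sharp rates in the multiscale homogenization of convex Hamilton--Jacobi equations in the Wasserstein space}
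\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider convex first-order Hamilton--Jacobi equations in the Wasserstein space whose Hamiltonian depends on a fast periodic variable, on the position and on the measure. For Lipschitz data, Ding, Ekren, Han and Zitridis proved homogenization with rate $O(\sqrt\e)$ and left its optimality open. We show that this rate is optimal in every dimension. We then improve it when the measure enters through a separate running cost. If the data are $C^{1,\alpha-1}$ in the slow variables, $1<\alpha\le2$, the rate is $O(\e^{\alpha/(1+\alpha)})$. This is sharp for every $\alpha$ and every $d\ge2$, and the exponent $2/3$ is sharp even for real analytic Hamiltonians. For $d=1$ the rate is $O(\e)$ with no extra regularity. The terminal cost need only be Lipschitz, and the same rates hold for dynamic optimal transport. To our knowledge, the results are also new for equations in $\R^d$. The main tool is a version of Burago's curve cutting lemma that controls areas as well as endpoints.
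\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and setup of the problem}
Fix $T>0$ and $d\ge1$, and let $\cP=\cP(\R^d)$ be the space of probability measures with finite second moment. We study the error made in homogenizing
\begin{equation}\label{HJBe}\tag{$\mathrm{HJB}_\e$}
\begin{cases}
-\partial_tU^\e+\int_{\R^d}H\big(\frac x\e,x,D_mU^\e(t,m,x),m\big)\,m(dx)=0&\text{in }[0,T)\times\cP,\\
U^\e(T,m)=G(m)&\text{on }\cP.
\end{cases}
\end{equation}
The Hamiltonian $H(y,x,p,m)$ is $\Z^d$-periodic in $y$ and convex in $p$, and solutions are viscosity solutions of the equation lifted to $L^2$. Set $L(y,x,v,m)=\sup_p\{-p\cdot v-H(y,x,p,m)\}$. Then $U^\e$ is the value of a mean field control problem,
\begin{equation}\label{value}
U^\e(t,m)=\inf_{X:\ \Law(X_t)=m}\Big\{\E\int_t^TL\Big(\frac{X_s}\e,X_s,\dot X_s,\Law(X_s)\Big)ds+G(\Law(X_T))\Big\},
\end{equation}
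where $X$ is a random path and $\Law$ denotes the law. Dropping $G$ and prescribing $\Law(X_t)=\mu$, $\Law(X_T)=\nu$ gives the dynamic optimal transport cost $U^\e_{ot}(t,\mu,\nu)$.

Let $\overline H(x,p,m)$ be the constant for which the cell problem $H(y,x,p+D_yw,m)=\overline H(x,p,m)$ has a periodic viscosity solution $w$. We write $U$ and $U_{ot}$ for the functions obtained when $\overline H$ replaces $H$. Ding, Ekren, Han and Zitridis \cite[Theorem 1.2]{DEHZ} proved, under the Lipschitz assumptions (A1)--(A2) of Section \ref{sec:ass}, that
\begin{equation}\label{old}
|U^\e(t,m)-U(t,m)|\le C(T-t)\sqrt\e\qquad\text{if }T-t\ge\sqrt\e.
\end{equation}
They obtained the rate $O(\e)$ when $H=H(y,p)$, and left open whether \eqref{old} is optimal. We answer this question, and we determine how the optimal exponent depends on the regularity of the data in the slow variables.

\subsection{Description and statement of main results}
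Two further assumptions appear below; both are stated in Section \ref{sec:ass}. Assumption (A3) is the separated structure usual in mean field control,
\[
H(y,x,p,m)=H_0(y,x,p)-\cF(m).
\]
It covers $H_0(y,x,p)-F(x,m)$, which gives the same equation with $\cF(m)=\int F(x,m)\,m(dx)$, and it covers Hamiltonians that do not depend on $m$. Assumption (A4) has an exponent $\alpha\in(1,2]$. It asks that $\cF$ be $C^{1,\alpha-1}$ and that the Lagrangian satisfy a one-sided $C^{1,\alpha-1}$ bound in $x$. For example, it holds with $\alpha=2$ if $\cF$ is $C^{1,1}$, $H_0$ is uniformly convex in $p$, and $D_xH_0$ is Lipschitz in $(x,p)$.

Throughout the paper $0<\e\le\frac12$, and $C$ depends only on $d$ and on the constants in the assumptions.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4), with exponent $\alpha\in(1,2]$. Then
\[
|U^\e(t,m)-U(t,m)|\le C(1+T-t)\,\e^{\frac{\alpha}{1+\alpha}}\qquad\text{for all }(t,m)\in[0,T]\times\cP .
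\]
In particular, the rate is $O(\e^{2/3})$ when $\alpha=2$.
\end{theorem}

In one dimension the rate is better, and (A4) is not needed.

\begin{theorem}\label{thm:1d}
Let $d=1$ and assume (A1)--(A3). Then
\[
|U^\e(t,m)-U(t,m)|\le C(1+T-t)\,\e\qquad\text{for all }(t,m)\in[0,T]\times\cP .
\]
\end{theorem}

None of the exponents in \eqref{old} and in these two theorems can be raised.

\begin{theorem}\label{thm:sharp}
Let $G=0$. There is a universal constant $c>0$ such that the following hold.
\begin{enumerate}
\item Let $d\ge2$, $\alpha\in[1,2]$ and
\begin{equation}\label{exH}
H(y,x,p)=\tfrac12|p|^2-p_1\cos(2\pi y_2)-\tfrac12\sin^2(2\pi y_2)-|\sin x_1|^\alpha .
\end{equation}
This Hamiltonian satisfies (A1) and (A3), satisfies (A4) if $\alpha>1$, and is real analytic if $\alpha=2$. Whenever $T-t\ge\e^{1/(1+\alpha)}$,
\[
U^\e(t,\delta_0)-U(t,\delta_0)\ge c\,(T-t)\,\e^{\frac\alpha{1+\alpha}} .
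\]
\item Let $d=1$. There is a Hamiltonian satisfying (A1) such that, if $0<T-t\le1$ and $\e$ is small enough in terms of $T-t$, then
\[
\sup_{m\in\cP}\big(U^\e(t,m)-U(t,m)\big)\ge c\,(T-t)\sqrt\e .
\]
\item Let $d=1$ and $H=\frac12p^2-\frac12\sin^2(2\pi y)$. Then $U\equiv0$, and $U^\e(t,\delta_{\e/4})\ge c\,\e$ if $T-t\ge\e$.
\end{enumerate}
\end{theorem}

Part (1) with $\alpha=1$ shows that \eqref{old} is sharp in both $\e$ and $T-t$. Part (2) shows that Theorem \ref{thm:1d} fails without (A3). Part (3) is of a known type \cite{MTY,DEHZ} and is included for completeness. The optimal powers of $\e$ are therefore the following.
\[
\begin{array}{l|c|c}
\text{assumptions}&d=1&d\ge2\\ \hline
\text{(A1)--(A2)}&1/2&1/2\\
\text{(A1)--(A3)}&1&1/2\\
\text{(A1)--(A4)}&1&\alpha/(1+\alpha)\\
\text{(A1)--(A4) with $\alpha=2$ and analytic data}&1&2/3
\end{array}
\]

Our constructions keep both endpoints of every path fixed, so they also apply to the transport problem. For the latter, \cite[Theorem 1.3]{DEHZ} gives the rate $O(\sqrt\e)$.

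\begin{theorem}\label{thm:ot}
Let $\theta=\alpha/(1+\alpha)$ under the assumptions of Theorem \ref{thm:main}, and $\theta=1$ under those of Theorem \ref{thm:1d}. For $t<T$ and $\mu,\nu\in\cP$,
\[
|U^\e_{ot}(t,\mu,\nu)-U_{ot}(t,\mu,\nu)|\le C(1+T-t)\Big(1+\frac{\dd_2^2(\mu,\nu)}{(T-t)^2}\Big)\e^\theta .
\]
\end{theorem}

\subsection{Proof outline, methods, and a corollary}
The proof of \eqref{old} freezes the slow variables on time intervals of length $\delta$. Freezing costs $O(\delta)$ in total and cutting costs $O(\e/\delta)$. Smoothness alone does not reduce the first error. Indeed, the linear term of the Taylor expansion along a path $\gamma$ is an area, $\int\gamma\cdot dP$ with $\dot P=D_xL$, and both $\gamma$ and $P$ may oscillate on scales below $\delta$. We proceed as follows.

\smallskip\noindent\textit{Step 1. (Change of scale)} We never use the cell problem. We turn a path for the period $\e_1$ into a path for the period $\e_2$ by concatenating arcs of it, each dilated by the factor $\e_2/\e_1$.

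\smallskip\noindent\textit{Step 2. (Choice of the arcs)} Lemma \ref{lem:rebuild} chooses the arcs so that the new path has the same endpoints and stays within $O(\delta)$ of the old one. Moreover, the linear Taylor term, summed over the \emph{whole} path, is $O(\delta^2)$. The lemma is first proved on average, using a Markov chain with explicit marginals. A splitting theorem for measures then yields a single good choice.

\smallskip\noindent\textit{Step 3. (Balancing the errors)} The Taylor remainder contributes $O(\delta^\alpha)$ and the cuts contribute $O(\e/\delta)$. We take $\delta=\e^{1/(1+\alpha)}$. The cost $\cF$ is linearized and acts on each particle as an external force.

\smallskip
If $\cF=0$ and $G(m)=\int g\,dm$, the cost in \eqref{value} is an average of deterministic costs. Hence $U^\e(t,\delta_x)$ is the value function of a single particle, and we obtain the following.

\begin{corollary}\label{cor}
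Let $H_0(y,x,p)$ satisfy (A1), and let $g$ be bounded and Lipschitz. Let $u^\e$ solve
\[
-\partial_tu^\e+H_0(x/\e,x,Du^\e)=0\quad\text{in }[0,T)\times\R^d,\qquad u^\e(T,\cdot)=g,
\]
and let $u$ be its homogenized limit. Then $\|u^\e-u\|_\infty\le C(1+T)\e$ if $d=1$. In any dimension, $\|u^\e-u\|_\infty\le C(1+T)\e^{\alpha/(1+\alpha)}$ under (A4)(i). For $d\ge2$ this exponent is optimal, and so is the exponent $1/2$ under (A1) alone.
\end{corollary}

\subsection{Related literature and outlook}
Periodic homogenization in $\R^d$ goes back to Lions--Papanicolaou--Varadhan \cite{LPV}, and Capuzzo-Dolcetta--Ishii \cite{CDI} obtained the rate $O(\e^{1/3})$. For convex $H(y,p)$, following Mitake--Tran--Yu \cite{MTY}, Tran--Yu \cite{TY} reached the optimal rate $O(\e)$ by means of a lemma of Burago \cite{Bu}. Han--Jang \cite{HJ} treated convex $H(y,x,p)$. They proved the finite-dimensional form of \eqref{old} and showed that their bound is attained for short times. For $d=1$, Tu \cite{Tu} proved the rate $O(\e)$ under additional structural assumptions. We know of no earlier general rate better than $\sqrt\e$ for $H(y,x,p)$, and of no earlier example satisfying (A1) with an error of order $\sqrt\e$ at a fixed positive time.

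In infinite dimensions, the closest work is \cite{DEHZ}, from which we take the control formulas and the identification of the limit. Gangbo--Tudorascu \cite{GT} proved qualitative results. Park \cite{P1,P2} obtained rates for rearrangement-invariant Hamiltonians without slow variables, when the data depend only on the mean.

Several ingredients below are borrowed. Cutting a path and regluing it by periodicity is the method of \cite{Bu,TY}. The splitting theorem is due to Stromquist--Woodall \cite{SW} and rests on the Hobby--Rice theorem \cite{HR}. Averaging over small translations is related to Krylov's shaking of coefficients \cite{Kr}. Areas also obstruct Burago-type estimates in nilpotent groups of step two; see \cite{BLD}. Finally, \eqref{exH} is modeled on the functional $\int\e^2u''^2+(u'^2-1)^2+u^2$ studied by M\"uller \cite{Mu}, whose minimum has order $\e^{2/3}$.

One case remains open. We do not know the optimal rate when $H$ is smooth in $(x,m)$ but does not satisfy (A3). For $d\ge2$ the exponent lies between $1/2$ and $2/3$, by \eqref{old} and Theorem \ref{thm:sharp}. Our argument rearranges each particle separately, and such a coupling would require the rearrangements to be synchronized.

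Section \ref{sec:ass} contains the assumptions and some tools, and Section \ref{sec:rebuild} proves the lemma on arcs. Theorems \ref{thm:main}, \ref{thm:1d}, \ref{thm:sharp} and \ref{thm:ot} are proved in Sections \ref{sec:rate}, \ref{sec:1d}, \ref{sec:sharp} and \ref{sec:ot}, respectively. The appendix gives a sufficient condition for (A4).

\section{Notation, Assumptions and Preliminary Results}\label{sec:ass}

\subsection{Notation}
We write $\T^d=\R^d/\Z^d$, and $\dd_q$ for the $q$-Wasserstein distance. The probability space $\Omega$ is atomless. The norm of $L^2(\Omega;\R^d)$ is $\|\cdot\|_2$, while $\|\cdot\|_{L^2}$ is the $L^2$ norm in time. For an interval $K=[a,b]$ we put $[\phi]_K=\phi(b)-\phi(a)$.

The data do not depend on time, so we replace $[t,T]$ by $[0,\tau]$ with $\tau=T-t$. A random path $X\colon\Omega\to H^1(0,\tau;\R^d)$ is \emph{admissible} if it is measurable and $\E\|X\|_{H^1}^2<\infty$. For such a path, set
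\[
\cJ^\e[X]=\E\int_0^\tau L\Big(\frac{X_s}\e,X_s,\dot X_s,\Law(X_s)\Big)ds,\qquad
\cE(X)=1+\frac1\tau\,\E\int_0^\tau|\dot X_s|^2ds .
\]

\subsection{Assumptions}
The first two assumptions are those of \cite{DEHZ}. Fix $r_0\in(0,1)$.

\smallskip\noindent(A1) The function $H\colon\T^d\times\R^d\times\R^d\times\cP\to\R$ is convex in $p$. For some positive constants $C_1,C_2,K_0,C_H$, it satisfies $C_1|p|^2-K_0\le H\le C_2|p|^2+K_0$ and
\[
|H(y,x,p,m)-H(y',x',p',m')|\le C_H(1+|p|+|p'|)\big(|y-y'|+|x-x'|+|p-p'|+\dd_{2-r_0}(m,m')\big).
\]

\noindent(A2) The function $G$ is bounded and $\dd_{2-r_0}$-Lipschitz.

\smallskip\noindent(A3) $H(y,x,p,m)=H_0(y,x,p)-\cF(m)$, normalized so that $\cF(\delta_0)=0$.

\smallskip
Under (A1) and (A3), $\cF$ is bounded and $\dd_2$-Lipschitz. Moreover $L=L_0+\cF$, where $L_0(y,x,v)=L(y,x,v,\delta_0)$. For a deterministic curve $\gamma$ we write
\[
A^\e[\gamma]=\int L_0(\gamma/\e,\gamma,\dot\gamma)\,ds,
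\]
the integral being taken over the domain of $\gamma$.

\smallskip\noindent(A4) There are $\alpha\in(1,2]$ and $C_3>0$ such that:
\begin{enumerate}
\item[(i)] for some Borel map $\Lambda\colon\T^d\times\R^d\times\R^d\to\R^d$ and all $y,x,v,z$,
\[
L_0(y,x+z,v)\le L_0(y,x,v)+\Lambda(y,x,v)\cdot z+C_3(1+|v|^2)|z|^\alpha;
\]
\item[(ii)] the lift $\hat\cF(X)=\cF(\Law(X))$ is Fr\'echet differentiable on $L^2(\Omega;\R^d)$, and
\[
\|D\hat\cF(X)-D\hat\cF(X')\|_2\le C_3\|X-X'\|_2^{\alpha-1}.
\]
\end{enumerate}

Condition (i) holds if $H_0=H_1(y,p)-W(y,x)$ with $W$ uniformly $C^{1,\alpha-1}$ in $x$. Proposition \ref{prop:suff} gives another sufficient condition. No regularity in $y$ is required beyond (A1).

\subsection{Preliminary results}
We use three facts from \cite{DEHZ}, valid under (A1)--(A2). First, by \cite[Proposition 2.1]{DEHZ}, $L$ is convex in $v$ and
\begin{gather}
C^{-1}|v|^2-C\le L(y,x,v,m)\le C(1+|v|^2),\label{growth}\\
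|L(y,x,v,m)-L(y',x',v',m)|\le C(1+|v|+|v'|)\big(|y-y'|+|x-x'|+|v-v'|\big).\label{lip}
\end{gather}
Second, $U^\e$ and $U^\e_{ot}$ are the infima in \eqref{value} and below it, taken over all admissible paths \cite[Sections 4 and 7]{DEHZ}. Third, $U^\e\to U$ and $U^\e_{ot}\to U_{ot}$ pointwise as $\e\to0$ \cite[Theorems 1.2 and 1.3]{DEHZ}.

Letting $z\to0$ in (A4)(i) and using \eqref{lip} gives $|\Lambda|\le C(1+|v|)$. Since $\cF$ is Lipschitz, we also have $\|D\hat\cF\|_2\le C$.

\begin{lemma}\label{lem:elem}
Let $V\ge1$ and $b\ge0$.
\begin{enumerate}
\item Let $\int_0^\tau|\dot\gamma|^2\le\tau V^2$. Suppose that for each $s\in[0,\tau]$ there is $s'\in[0,\tau]$ with $|s-s'|\le b$ and $|\tilde\gamma(s)-\gamma(s')|\le a$. Then $\|\tilde\gamma-\gamma\|_{L^2}\le\sqrt\tau\,(a+2bV)$.
\item Let $\hat\gamma\in H^1(0,\tau+b)$, with $b\le K\tau$ and $\int|\dot{\hat\gamma}|^2\le K\tau V^2$. Define $\tilde\gamma(s)=\hat\gamma((1+b/\tau)s)$ on $[0,\tau]$. Then $A^\e[\tilde\gamma]\le A^\e[\hat\gamma]+C_KbV^2$ for every $\e>0$.
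\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $\dot\gamma$ by zero. Then $|\tilde\gamma-\gamma|\le a+\mathbf 1_{[-b,b]}*|\dot\gamma|$, and Young's inequality applies. For (2), put $\kappa=1+b/\tau\le1+K$. By \eqref{growth} and \eqref{lip},
\[
|\kappa^{-1}L_0(y,x,\kappa v)-L_0(y,x,v)|\le C_K(\kappa-1)(1+|v|^2).
\]
Integrating along $\hat\gamma$ gives the claim.
\end{proof}

The next lemma follows from \cite{SW}. We recall the short argument.

\begin{lemma}\label{lem:split}
Let $I$ be a compact interval and $g_1,\dots,g_M\in L^1(I;\R^N)$. Let $w_1,\dots,w_M\ge0$ have sum $1$. Then $I$ can be divided into at most $C(M,N)$ intervals $K$, with labels $i(K)\in\{1,\dots,M\}$, such that
\[
\sum_K\int_Kg_{i(K)}=\sum_{i=1}^Mw_i\int_Ig_i .
\]
\end{lemma}

\begin{proof}
The Hobby--Rice theorem \cite{HR} states that, for $g\in L^1(I;\R^n)$, at most $n$ cuts divide $I$ into intervals on which the integrals of $g$ have alternating sum zero.

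Close $I$ into a circle. Call $w\in[0,1]$ \emph{good} if $\int_Eg=w\int_Ig$ for some union $E$ of at most $n$ arcs. The good numbers form a closed set, which contains $1$ and is stable under $w\mapsto1-w$. This set is also stable under $w\mapsto w/2$. Indeed, $n$ cuts divide $E$ into two sets with equal integrals and at most $2n$ arcs in all, and one of the two has at most $n$ arcs. Thus all dyadic rationals are good, and so is every $w\in[0,1]$.

Apply this to $g=(g_1,\dots,g_M)$ and $w=w_1$, and give the label $1$ to the resulting set $E_1$. Next apply it to $g\mathbf 1_{I\setminus E_1}$ and $w=w_2/(1-w_1)$, intersect with $I\setminus E_1$, and use the label $2$. Continue until the weights are exhausted.
\end{proof}

Our upper bounds will follow from a comparison between two periods.

\begin{definition}\label{def:T}
Let $0<\theta\le1$. We say that $(\mathrm T_\theta)$ holds if the following is true whenever $\e\le\tau\le1$ and $\e/\e_1,\e/\e_2$ are positive integers. For each admissible $X$ there is an admissible $\tilde X$ with $\tilde X_0=X_0$, $\tilde X_\tau=X_\tau$ and
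\[
\cJ^{\e_2}[\tilde X]\le\cJ^{\e_1}[X]+C\,\cE(X)\,\e^\theta .
\]
\end{definition}

\begin{lemma}\label{lem:reduce}
Assume (A1), (A2) and $(\mathrm T_\theta)$. Then $|U^\e(t,m)-U(t,m)|\le C(1+T-t)\e^\theta$.
\end{lemma}

\begin{proof}
If $\tau>1$, divide $[0,\tau]$ into $\lceil\tau\rceil$ equal intervals. Their length lies in $[\frac12,1]$, so $(\mathrm T_\theta)$ applies on each. Thus, for every $\tau\ge\e$, we obtain $\tilde X$ with the same endpoints as $X$ and
\begin{equation}\label{Tlong}
\cJ^{\e_2}[\tilde X]\le\cJ^{\e_1}[X]+C(1+\tau)\,\cE(X)\,\e^\theta .
\end{equation}
Let $X$ be within $\tau$ of optimal for $U^{\e_1}(t,m)$. Comparison with a constant path, together with \eqref{growth} and (A2), gives $\tau\cE(X)\le C\tau+C\tau\sqrt{\cE(X)}$. Hence $\cE(X)\le C$.

If $\tau\ge\e$, apply \eqref{Tlong} to a minimizing sequence, with $(\e_1,\e_2)=(\e,\e/k)$ and then with $(\e_1,\e_2)=(\e/k,\e)$. This gives $|U^\e-U^{\e/k}|\le C(1+\tau)\e^\theta$ at $(t,m)$. If $\tau<\e$, the bound on $\cE(X)$ gives $|U^{\e_1}(t,m)-G(m)|\le C\tau$ for every $\e_1$, and the same estimate follows. Now let $k\to\infty$.
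\end{proof}

\begin{remark}[Measurable selection]\label{rem:select}
We will construct $\tilde X(\omega)$ for each $\omega$ separately. The requirements will be finitely many inequalities, measurable in $\omega$ and continuous in $\phi=\tilde X(\omega)-X(\omega)\in H^1_0$. Doubling the constants makes them strict. They are then satisfied by some term of a fixed dense sequence in $H^1_0$, and taking the first such term makes $\tilde X$ measurable. In each case the inequalities and \eqref{growth} show that $\tilde X$ is admissible.
\end{remark}

\section{Rebuilding a curve from dilated arcs}\label{sec:rebuild}

This section concerns only curves in $\R^n$, and $C_n$ denotes a constant depending only on $n$. The arcs in the lemma may overlap and may occur in any order.

\begin{lemma}\label{lem:rebuild}
Let $Y\colon[0,\tau]\to\R^n$ be absolutely continuous, with $\dot Y\ne0$ a.e. and length $S$. Let $0<\delta\le S$ and $\lambda>0$. Then there are intervals $I_k=[a_k,b_k]\subset[0,\tau]$, $1\le k\le J$, with $J\le C_n(1+\lambda^{-1})S/\delta$, such that the consecutive arcs
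\[
Y_k(s)=Y(0)+\lambda\sum_{i<k}[Y]_{I_i}+\lambda\big(Y(s)-Y(a_k)\big),\qquad s\in I_k,
\]
satisfy
\begin{gather}
Y_J(b_J)=Y(\tau),\label{R1}\\
|Y_k-Y|\le C_n\delta\quad\text{on }I_k,\label{R2}\\
\Big|\lambda\sum_{k=1}^J\int_{I_k}(Y_k-Y)\otimes\dot Y\,ds\Big|\le C_n\delta^2 .\label{R3}
\end{gather}
\end{lemma}

Note that \eqref{R2} by itself would only suggest a bound of order $S\delta$ in \eqref{R3}.

\begin{proof}
The statement is invariant under reparametrization. Let $Z\colon[0,S]\to\R^n$ be the arclength parametrization of $Y$, extended by constants to $\R$. Put $I=[-\delta,S+\delta]$.

A \emph{schedule} is a map $\sigma\colon I\to\R$ that is affine with slope $1/\lambda$ on each of finitely many intervals covering $I$. We call these its \emph{pieces} and write $J$ for their number. A \emph{track} of $\sigma$ is a Lipschitz curve $X\colon I\to\R^n$ with $X'=Z'\circ\sigma$ a.e. On each piece, $X$ is an arc of $Z$ dilated by $\lambda$ and translated. To the pair $(\sigma,X)$ we attach
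\[
D=[X]_I,\qquad Q=\int_I(X-Z\circ\sigma)\otimes Z'(\sigma)\,dr-\big[(X-Z)\otimes Z\big]_I .
\]
Fix a tolerance $\kappa>0$.

\smallskip\noindent\textit{Step 1. (A random schedule)} We construct a random pair $(\sigma,X)$ such that
\begin{gather}
|\sigma(r)-r|\le2\delta\quad\text{and}\quad|X(r)-Z(\sigma(r))|\le2\delta\quad\text{on }I,\label{tube}\\
|\E D-[Z]_I|\le\kappa,\qquad|\E Q|\le\kappa,\qquad\E J\le C_n(1+\lambda^{-1})S/\delta .\label{means}
\end{gather}
Let $\eta$ and $\rho$ be the uniform probability densities on $[-\delta,\delta]$ and on the ball $B_\delta(0)\subset\R^n$. Translating either of them by $z$ changes it by at most $C_n|z|/\delta$ in $L^1$. Consider the probability densities
\[
\vartheta_r(s,x)=\eta(s-r)\,\rho(x-Z(s))\quad\text{on }\R\times\R^n .
\]
For a large integer $N$, put $h=|I|/N$, $h'=h/\lambda$ and $r_j=-\delta+jh$. The map
\[
\Phi(s,x)=\big(s+h',\ x+\lambda(Z(s+h')-Z(s))\big)
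\]
is a bijection that preserves Lebesgue measure. It sends $\vartheta_r$ to
\[
\vartheta_r'(s,x)=\eta(s-h'-r)\,\rho\big(x-Z(s)-(\lambda-1)(Z(s)-Z(s-h'))\big).
\]
Since $|\lambda-1|h'=|h-h'|$, we get
\begin{equation}\label{joint}
\|\vartheta'_r-\vartheta_{r+h}\|_{L^1}\le C_n|h-h'|/\delta\le C_n(1+\lambda^{-1})h/\delta .
\end{equation}
The $x$-marginals of $\vartheta'_r$ and $\vartheta_{r+h}$ are much closer than this. They are
\[
\int\eta(s-r)\rho\big(x-Z(s)-\lambda(Z(s+h')-Z(s))\big)ds\quad\text{and}\quad\int\eta(s-r)\rho\big(x-Z(s+h)\big)ds .
\]
Their $L^1$ distance is therefore at most
\begin{equation}\label{marg}
\frac{C_nh}{\delta^2}\int_\R\Big|\frac{Z(s+h')-Z(s)}{h'}-\frac{Z(s+h)-Z(s)}h\Big|ds=o(h),
\end{equation}
uniformly in $r$, because both difference quotients converge to $Z'$ in $L^1(\R)$.

We couple $\vartheta'_r$ with $\vartheta_{r+h}$ as follows. Put their common part $\min(\vartheta'_r,\vartheta_{r+h})$ on the diagonal. The $x$-marginals of the two remainders still have $L^1$ distance bounded by \eqref{marg}. Couple these marginals maximally, and then draw the $s$-coordinates from the conditional laws. Under this coupling, the probability that the two points differ is bounded by \eqref{joint}. The probability that their $x$-coordinates differ is $o(h)$.

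Let $(s_j,x_j)_{0\le j\le N}$ be the Markov chain that starts with density $\vartheta_{r_0}$ and, at each step, applies $\Phi$ and then this coupling. Thus $(s_j,x_j)$ has density $\vartheta_{r_j}$. For $r\in[r_j,r_{j+1})$, define
\[
\sigma(r)=s_j+(r-r_j)/\lambda,\qquad X(r)=x_j+\lambda\big(Z(\sigma(r))-Z(s_j)\big),
\]
and put $\sigma(r_N)=s_N$, $X(r_N)=x_N$. With $\zeta_j=x_j-Z(s_j)$, we have on $[r_j,r_{j+1})$
\[
|\sigma(r)-r|\le\delta+|h-h'|,\qquad|X(r)-Z(\sigma(r))-\zeta_j|\le|h-h'| .
\]
This gives \eqref{tube} for large $N$.

The vector $\zeta_j$ has mean zero and is independent of $s_j$, while $Z'(\sigma(r))$ is a function of $s_j$ on $[r_j,r_{j+1})$. So the integral in $Q$ has expectation $O(h)$. Next, $\E x_j=\int\eta(s-r_j)Z(s)\,ds$. This equals $Z(r_j)$ for $j=0$ and $j=N$, since $Z$ is constant outside $[0,S]$. Hence $\E D=[Z]_I$, and the boundary term in $Q$ has mean zero. By \eqref{joint} and $|I|\le3S$, we have $\E J\le C_n(1+\lambda^{-1})S/\delta$.

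With probability $1-No(h)=1-o(1)$, no coupling changes the $x$-coordinate. On this event $X$ is continuous, so it is a track of $\sigma$. Both $D$ and $Q$ are bounded uniformly in $N$, and $J\ge0$. Conditioning on this event and taking $N$ large proves \eqref{means}.

\smallskip\noindent\textit{Step 2. (A single schedule)} The mean of an integrable random vector lies in the convex hull of its values. By Carath\'eodory's theorem, there are $M=n^2+n+2$ pairs $(\sigma_i,X_i)$ satisfying \eqref{tube}, and convex weights $w_i$, such that
\[
\sum_iw_i(D_i,Q_i,J_i)=\E(D,Q,J).
\]
We write $(D_i,Q_i,J_i)=\int_I(X_i',q_i,\jmath_i)\,dr$. Here
\[
q_i=(X_i-Z\circ\sigma_i)\otimes X_i'-\big((X_i-Z)\otimes Z\big)',
\]
and $\jmath_i$ is the reciprocal of the length of the current piece of $\sigma_i$. An interval $K$ meets at most $2+\int_K\jmath_i$ pieces of $\sigma_i$.

Apply Lemma \ref{lem:split} to $g_i=(X_i',q_i,\jmath_i)$. It gives at most $C_n$ labeled intervals $K$. Define $\sigma=\sigma_{i(K)}$ on $K$, and let $X$ be the track of $\sigma$ with $X(-\delta)=Z(0)$. By \eqref{means} and $S\ge\delta$, this new pair satisfies
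\[
J\le C_n(1+\lambda^{-1})S/\delta,\qquad|X(S+\delta)-Z(S)|\le\kappa .
\]
By \eqref{tube}, $|X_i-Z|\le4\delta$ on $I$. So $X-Z$ changes by at most $8\delta$ on each $K$. It follows that $X=X_{i(K)}+z_K$ on $K$, where $z_K$ is a constant with $|z_K|\le C_n\delta$. In particular $|X-Z\circ\sigma|\le C_n\delta$.

Let $q$ be defined from $(\sigma,X)$ as $q_i$ was from $(\sigma_i,X_i)$. Then
\[
\Big|\int_K(q-q_{i(K)})\,dr\Big|=\big|z_K\otimes[X_{i(K)}-Z]_K\big|\le C_n\delta^2 .
\]
Summing over $K$ gives $|Q|\le\kappa+C_n\delta^2$. The boundary term in $Q$ has norm at most $\kappa|Z(S)|$. Therefore
\[
\Big|\int_I(X-Z\circ\sigma)\otimes Z'(\sigma)\,dr\Big|\le C_n\delta^2+\kappa(1+|Z(S)|).
\]

\smallskip\noindent\textit{Step 3. (Conclusion)} On each piece, $\sigma$ runs through an interval of $\R$. Intersect these intervals with $[0,S]$, discard the empty ones, and list the others in the order of the pieces. The change of variables $s=\sigma(r)$, $dr=\lambda\,ds$ gives \eqref{R2}. It also gives \eqref{R1} and \eqref{R3}, up to errors $O(\kappa)$. The number of intervals is bounded independently of $\kappa$, and all three statements pass to the limit when the endpoints converge. We conclude by letting $\kappa\to0$ along a subsequence.
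\end{proof}

\section{Rate of convergence under (A1)--(A4)}\label{sec:rate}

In this section we assume (A1)--(A4) and fix $\e_1,\e_2\le\e\le\tau\le1$. We put
\[
\ell=\e^{1/(1+\alpha)},
\]
so that $\ell^\alpha$ is the desired rate. We denote by $C_*$ the constant of Lemma \ref{lem:rebuild} for $n=2d+6$.

\subsection{Change of scale for one path}
The function $f$ in the next statement will be the force exerted by the population on one particle.

\begin{proposition}\label{prop:path}
Let $\gamma\in H^1(0,\tau;\R^d)$ and $f\in L^2(0,\tau;\R^d)$. Set
\[
V^2=1+\frac1\tau\int_0^\tau(|\dot\gamma|^2+|f|^2)\,ds,\qquad
R(s)=|\dot\gamma(s)|\int_{\{s'\in[0,\tau]:\,|s'-s|\le C_*\ell\}}|f(s')-f(s)|\,ds' .
\]
Then there is $\tilde\gamma\in H^1(0,\tau;\R^d)$, with the same endpoints as $\gamma$, such that
\begin{gather}
\|\tilde\gamma-\gamma\|_{L^2}\le CV\ell,\label{P1}\\
A^{\e_2}[\tilde\gamma]+\int_0^\tau f\cdot(\tilde\gamma-\gamma)\,ds\le A^{\e_1}[\gamma]+CV^2\ell^\alpha+\int_0^\tau R\,ds .\label{P2}
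\end{gather}
\end{proposition}

\begin{proof}
Let $\lambda=\e_2/\e_1$ and $\delta=\min(\tau,\ell)$. Note that
\begin{equation}\label{scales}
\e\le\delta\le\ell,\qquad\e\le\tau\e/\delta\le\min(\tau,\ell^\alpha).
\end{equation}

\noindent\textit{Step 1. (Choice of the arcs)} Write $L_0(s)$ and $\Lambda(s)$ for the values of $L_0$ and $\Lambda$ at $(\gamma(s)/\e_1,\gamma(s),\dot\gamma(s))$, and put $P(s)=\int_0^sf$. Let $Y$ be the curve in $\R^{2d+6}$ with $Y(0)=(0,\gamma(0),0,\dots,0)$ and
\[
\dot Y=\Big(V,\ \dot\gamma,\ \Lambda,\ \frac{f\cdot\dot\gamma}V,\ \frac{P\cdot\dot\gamma}V,\ \frac{L_0}V,\ \frac{|\dot\gamma|^2}V,\ \frac RV\Big).
\]
We have $|\Lambda|\le C(1+|\dot\gamma|)$, $|P|\le\tau V$ and $\int R\le2\tau^2V^2$. With \eqref{growth}, this shows that the length $S$ of $Y$ satisfies $\tau V\le S\le C\tau V$.

Apply Lemma \ref{lem:rebuild}, and write $(VT_k,\gamma_k)$ for the first $1+d$ coordinates of $Y_k$. The bound on $J$ gives
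\begin{equation}\label{Jbound}
(J+1)\e_2\le CV\tau\e/\delta .
\end{equation}
From \eqref{R1}, \eqref{R2} and \eqref{R3} we get, in this order,
\begin{gather}
\lambda\sum_k\int_{I_k}\phi\,ds=\int_0^\tau\phi\,ds\qquad\text{for }\phi=1,\ \dot\gamma,\ P\cdot\dot\gamma,\ L_0,\ |\dot\gamma|^2,\ R,\label{exact}\\
|T_k(s)-s|\le C_*\delta/V,\qquad|\gamma_k(s)-\gamma(s)|\le C_*\delta\qquad\text{on }I_k,\label{close}\\
\Big|\lambda\sum_k\int_{I_k}\Lambda\cdot(\gamma_k-\gamma)\,ds\Big|+\Big|\lambda\sum_k\int_{I_k}(T_k(s)-s)\,f\cdot\dot\gamma\,ds\Big|\le C\delta^2 .\label{area}
\end{gather}
The maps $T_k$ are affine with slope $\lambda$. They send the $I_k$ onto consecutive intervals $I_k'$, which fill $[0,\tau]$ by \eqref{exact}. Define $\xi$ on $[0,\tau]$ by $\xi(T_k(s))=\gamma_k(s)$. Then $\xi$ is continuous and $\dot\xi(T_k(s))=\dot\gamma(s)$. By \eqref{exact}, $\xi$ has the same endpoints as $\gamma$, and $\int|\dot\xi|^2=\int|\dot\gamma|^2$. By \eqref{close} and Lemma \ref{lem:elem}(1),
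\begin{equation}\label{xiclose}
\|\xi-\gamma\|_{L^2}\le C\delta .
\end{equation}

\smallskip\noindent\textit{Step 2. (The action and the force)} The difference $\gamma_k/\e_2-\gamma/\e_1$ is constant on $I_k$. So there are $e_k\in\R^d$ with $|e_k|\le\sqrt d\,\e_2$ and $(\gamma_k+e_k)/\e_2=\gamma/\e_1$ modulo $\Z^d$. By (A4)(i) and \eqref{exact}--\eqref{area},
\begin{equation}\label{action}
\begin{aligned}
\sum_k\int_{I_k'}L_0\Big(\frac{\xi+e_k}{\e_2},\xi,\dot\xi\Big)ds
&=\lambda\sum_k\int_{I_k}L_0\Big(\frac\gamma{\e_1},\gamma_k,\dot\gamma\Big)ds\\
&\le\lambda\sum_k\int_{I_k}\big(L_0(s)+\Lambda(s)\cdot(\gamma_k-\gamma)+C(1+|\dot\gamma|^2)\delta^\alpha\big)ds\\
&\le A^{\e_1}[\gamma]+C\delta^2+CV^2\delta^\alpha .
\end{aligned}
\end{equation}
Integration by parts and \eqref{exact} give
\[
\int_0^\tau f\cdot(\xi-\gamma)\,ds=\int_0^\tau P\cdot(\dot\gamma-\dot\xi)\,ds=-\lambda\sum_k\int_{I_k}\big(P(T_k(s))-P(s)\big)\cdot\dot\gamma(s)\,ds .
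\]
By \eqref{close}, the last integrand differs from $(T_k(s)-s)f(s)\cdot\dot\gamma(s)$ by at most $R(s)$. Hence \eqref{area} and \eqref{exact} yield
\begin{equation}\label{force}
\int_0^\tau f\cdot(\xi-\gamma)\,ds\le C\delta^2+\int_0^\tau R\,ds .
\end{equation}

\smallskip\noindent\textit{Step 3. (Gluing)} Join the arcs $(\xi+e_k)|_{I_k'}$ to one another, and to the endpoints $\gamma(0)$ and $\gamma(\tau)$, by $J+1$ straight segments. Let each segment last for a time $\e_2/V$, so that its speed is at most $2\sqrt d\,V$. We obtain a curve $\hat\gamma$ on $[0,\tau+b]$, where, by \eqref{Jbound} and \eqref{scales},
\[
b=(J+1)\e_2/V\le C\min(\tau,\ell^\alpha).
\]
Also $\int|\dot{\hat\gamma}|^2\le C\tau V^2$. The segments have total action at most $CbV^2$. By \eqref{lip}, replacing $\xi$ by $\xi+e_k$ in the slow variable on the left of \eqref{action} costs at most $C\e V$.

Let $\tilde\gamma(s)=\hat\gamma((1+b/\tau)s)$. Lemma \ref{lem:elem}(2) and \eqref{action} give
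\[
A^{\e_2}[\tilde\gamma]\le A^{\e_1}[\gamma]+CV^2\ell^\alpha .
\]
Each point $\tilde\gamma(s)$ lies within $C\e$ of some $\xi(s')$ with $|s-s'|\le b$. So Lemma \ref{lem:elem}(1) gives $\|\tilde\gamma-\xi\|_{L^2}\le CV\ell^\alpha$, and therefore $\int f\cdot(\tilde\gamma-\xi)\le CV^2\ell^\alpha$. Combining these bounds with \eqref{xiclose} and \eqref{force} proves \eqref{P1} and \eqref{P2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:reduce}, it suffices to prove $(\mathrm T_\theta)$ for $\theta=\alpha/(1+\alpha)$. Let $X$ be admissible, and put $f_s=D\hat\cF(X_s)$. The map $s\mapsto f_s$ is bounded and continuous with values in $L^2(\Omega;\R^d)$, so it has a jointly measurable version. Apply Proposition \ref{prop:path} to $(X(\omega),f(\omega))$ and use Remark \ref{rem:select}. This gives an admissible $\tilde X$ with the same endpoints as $X$. Note that $\E V^2\le C\cE(X)$.

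By (A4)(ii),
\[
\hat\cF(\tilde X_s)\le\hat\cF(X_s)+\E\big[f_s\cdot(\tilde X_s-X_s)\big]+C\|\tilde X_s-X_s\|_2^\alpha .
\]
By H\"older's inequality and \eqref{P1},
\[
\int_0^\tau\|\tilde X_s-X_s\|_2^\alpha\,ds\le\big(\E\|\tilde X-X\|_{L^2}^2\big)^{\alpha/2}\le C\cE(X)\ell^\alpha .
\]
Taking expectations in \eqref{P2}, we conclude that
\[
\cJ^{\e_2}[\tilde X]\le\cJ^{\e_1}[X]+C\cE(X)\ell^\alpha+\E\int_0^\tau R\,ds .
\]

It remains to bound the last term. Let $w(s)=\|\dot X_s\|_2$, extended by zero, and let $\bar w(s)$ be the average of $w$ over $[s-C_*\ell,s+C_*\ell]$. If $|s'-s|\le C_*\ell$, then $\|X_{s'}-X_s\|_2\le2C_*\ell\,\bar w(s)$. By (A4)(ii), $\|f_{s'}-f_s\|_2\le C(\ell\bar w(s))^{\alpha-1}$. Using the Cauchy--Schwarz inequality and $\|\bar w\|_{L^2}\le\|w\|_{L^2}$, we obtain
\[
\E\int_0^\tau R\,ds\le C\ell^\alpha\int_0^\tau w\,\bar w^{\alpha-1}ds\le C\ell^\alpha\int_0^\tau(1+w^2+\bar w^2)\,ds\le C\cE(X)\ell^\alpha .
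\]
Since $\ell^\alpha=\e^\theta$, the proof is complete.\qed

\section{The one-dimensional case}\label{sec:1d}

In this section $d=1$ and we assume (A1)--(A3). Here we can change the period without any cuts, by rearranging the path monotonically each time it moves by $\e$.

\begin{proposition}\label{prop:1d}
Let $\e\le\tau\le1$, and let $\e/\e_1$ and $\e/\e_2$ be positive integers. Let $\gamma\in H^1(0,\tau)$ and $V^2=1+\frac1\tau\int_0^\tau|\dot\gamma|^2$. Then there is $\tilde\gamma\in H^1(0,\tau)$, with the same endpoints as $\gamma$, such that
\[
\|\tilde\gamma-\gamma\|_{L^2}\le C\e,\qquad A^{\e_2}[\tilde\gamma]\le A^{\e_1}[\gamma]+CV\e .
\]
\end{proposition}

\begin{proof}
Let $t_0=0$, and let $t_{j+1}$ be the first time after $t_j$ at which $|\gamma-\gamma(t_j)|=\e$. There are finitely many such times; call the last one $t_N$. Prolong $\gamma$ by a straight segment of duration $\e/V$ that ends at $\gamma(t_N)+\e$. This adds at most $CV\e$ to the action and to $\int|\dot\gamma|^2$. Now $[0,\tau+\e/V]$ is divided into intervals $I$ on which $\gamma$ starts at some point $x$, stays in $[x-\e,x+\e]$, and ends at $x\pm\e$. Fix one of them and suppose that the sign is $+$; the other case is symmetric.

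Let $\nu$ be the image of Lebesgue measure on $I$ under $\gamma/\e_1$ modulo $1$. Let $\bar v(y)$ be the conditional mean of $\dot\gamma$ given that $\gamma/\e_1=y$ modulo $1$. Since $\e/\e_1$ is an integer, every $\phi\in C(\T)$ satisfies
\[
\int_\T\phi\,\bar v\,d\nu=\int_I\phi(\gamma/\e_1)\,\dot\gamma\,ds=\e\int_\T\phi\,dy .
\]
Thus $\bar v\,\nu=\e\,dy$. In particular, $\nu$ has full support and $\bar v$ vanishes at its atoms.

The map $z\mapsto z/\e_2$ modulo $1$ covers $\T$ exactly $k=\e/\e_2$ times as $z$ runs over $[x,x+\e)$. Let $\nu'$ be the lift of $\nu/k$ to that interval. It has mass $|I|$, and $\bar v(z/\e_2)\,\nu'(dz)=dz$. Let $\xi\colon I\to[x,x+\e]$ be the continuous nondecreasing map that sends Lebesgue measure to $\nu'$. Because $\bar v$ vanishes at atoms,
\[
\int_{\min I}^s\bar v(\xi/\e_2)\,ds'=\int_{[x,\xi(s))}\bar v(z/\e_2)\,\nu'(dz)=\xi(s)-x .
\]
Hence $\xi$ goes from $x$ to $x+\e$ with velocity $\dot\xi=\bar v(\xi/\e_2)$, and $\xi/\e_2$ modulo $1$ has distribution $\nu$. Jensen's inequality gives $\int_I|\dot\xi|^2\le\int_I|\dot\gamma|^2$ and
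\[
\int_IL_0(\xi/\e_2,x,\dot\xi)\,ds=\int_\T L_0(y,x,\bar v(y))\,\nu(dy)\le\int_IL_0(\gamma/\e_1,x,\dot\gamma)\,ds .
\]
Now replace the frozen point $x$ by $\xi$ on the left and by $\gamma$ on the right. By \eqref{lip}, the errors over all intervals add up to at most $CV\e$.

Concatenate the curves $\xi$, and append a segment of duration $\e/V$ that returns to $\gamma(\tau)$. The resulting curve $\hat\gamma$ is defined on $[0,\tau+b]$ with $b=2\e/V$, and $|\hat\gamma(s)-\gamma(\min(s,\tau))|\le C\e$. The two parts of Lemma \ref{lem:elem} show that $\tilde\gamma(s)=\hat\gamma((1+b/\tau)s)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Apply Proposition \ref{prop:1d} to each $X(\omega)$ and use Remark \ref{rem:select}. Since $\cF$ is $\dd_2$-Lipschitz,
\[
\int_0^\tau|\hat\cF(\tilde X_s)-\hat\cF(X_s)|\,ds\le C\big(\E\|\tilde X-X\|_{L^2}^2\big)^{1/2}\le C\e .
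\]
So $(\mathrm T_1)$ holds, and Lemma \ref{lem:reduce} applies.
\end{proof}

\section{Optimality of the rates}\label{sec:sharp}

All three examples use the cost of passing from one well of $\sin^2(2\pi y)$ to the next.

\begin{lemma}\label{lem:well}
Let $I$ be an interval of length at least $\e$, let $\gamma\in H^1(I;\R)$, and put $\phi=2\pi\gamma/\e$. If $|\cos\phi|\le\frac12$ at some point of $I$, then
\[
\frac12\int_I(\dot\gamma^2+\sin^2\phi)\,ds\ge\frac\e{8\pi} .
\]
\end{lemma}

\begin{proof}
If $|\cos\phi|\le\frac34$ on $I$, then $\sin^2\phi\ge\frac7{16}$ on $I$, which suffices. Otherwise $\cos\phi$ varies by at least $\frac14$, and we use $\frac12(\dot\gamma^2+\sin^2\phi)\ge|\dot\gamma\sin\phi|=\frac\e{2\pi}|(\cos\phi)'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
The Lagrangian of \eqref{exH} is
\[
L=\tfrac12|v-\cos(2\pi y_2)e_1|^2+\tfrac12\sin^2(2\pi y_2)+|\sin x_1|^\alpha\ge0,
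\]
where $e_1$ is the first coordinate vector. The asserted regularity is immediate. Put $\ell=\e^{1/(1+\alpha)}$, so that $\e\le\ell\le1$.

We first show that $U(t,\delta_0)=0$. Starting from the origin, move with velocity $e_1$ for a time $\ell$. Then increase $x_2$ to $\e/2$ in time $\e$, move with velocity $-e_1$ for a time $\ell$, and return to $x_2=0$ in time $\e$. Repeat this cycle. Each cycle costs at most $C(\ell^{1+\alpha}+\e)$. Hence $0\le U^\e(t,\delta_0)\le C(\tau+\ell)\ell^\alpha$, which tends to $0$.

Next we show that every curve $\gamma=(\gamma_1,\dots,\gamma_d)$ has action at least $c\e$ on every interval $I$ of length $\ell$. Put $\phi=2\pi\gamma_2/\e$. By Lemma \ref{lem:well} we may assume that $|\cos\phi|>\frac12$ on $I$. We may also assume that $\int_I(\dot\gamma_1-\cos\phi)^2\le\ell/400$, since otherwise the action is at least $\e/800$.

Then $\gamma_1$ is within $\ell/20$ of a primitive $\zeta$ of $\cos\phi$ on $I$. The function $\zeta$ is monotone, with speed between $\frac12$ and $1$. It therefore spends a time at most $2\ell/5$ within distance $\ell/10$ of $\pi\Z$. For the remaining time we have $\operatorname{dist}(\gamma_1,\pi\Z)\ge\ell/20$. So $\int_I|\sin\gamma_1|^\alpha\ge c\ell^{1+\alpha}=c\e$, as claimed.

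If $\tau\ge\ell$, it follows that $U^\e(t,\delta_0)\ge c\e\lfloor\tau/\ell\rfloor\ge\frac c2\tau\ell^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
In this example half of the population drifts and acts as a clock. The clock tells the other half which of two wells is cheaper.

Let $\beta(x)=\min(1,x_+)$ and $\bar m=\int x\,m(dx)$. Define $\psi(z)=0$ for $z\le2$, and
\[
\psi(z)=2^{-k}\sin(2^{k+1}\pi z)\qquad\text{for }z\in[2k,2k+2],\ k\ge1 .
\]
This function is bounded and $2\pi$-Lipschitz. Put
\[
W(y,x,m)=(1-\beta(x))\Big(\tfrac12\sin^2(2\pi y)+\big(\psi(\bar m)\cos(2\pi y)\big)_+\Big).
\]
Then $H=\frac12p^2-\beta(x)p-W$ satisfies (A1), and $L=\frac12(v-\beta(x))^2+W\ge0$. Let $m_k=\frac12\delta_{-2}+\frac12\delta_{4k+3}$, which has mean $2k+\frac12$.

We first show that $U(t,m_k)=0$ for each fixed $k$. Let the right half move with unit speed. Keep the left half at a point of $\frac\e2\Z$ within distance $\e$ of $-2$, chosen so that $\cos(2\pi x/\e)$ and $\psi(2k+\frac12+\frac s2)$ have opposite signs at time $s$. This requires a number of moves that depends only on $k$, and we make each of them in time $\e$. The mean is $2k+\frac12+\frac s2+O(\e)$, so the total cost is $O_k(\e)$.

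For the lower bound, let $\e$ be small, and choose $k$ so that $\ell=2^{-k}$ lies in $[\sqrt\e,2\sqrt\e)$. Let $X$ be admissible with $\Law(X_0)=m_k$. We may assume that $\cJ^\e[X]\le\sqrt\e$. The event
\[
B=\Big\{\int_0^\tau(\dot X-\beta(X))^2ds\ge1\Big\}
\]
has probability at most $2\sqrt\e$. Outside $B$, particles starting at $-2$ stay in $\{\beta=0\}$, and the others stay in $\{\beta=1\}$. Hence $z(s)=\E X_s$ satisfies
\[
\int_0^\tau|\dot z-\tfrac12|\,ds\le\mathbb P(B)+\E\int_0^\tau|\dot X-\beta(X)|\,ds\le C\e^{1/4}.
\]
For small $\e$, it follows that $z$ stays in $[2k,2k+2]$. It also follows that $[0,\tau]$ contains at least $\tau/(8\ell)$ disjoint intervals $I$ of length $4\ell$ with $\int_I|\dot z-\frac12|\le\ell/24$.

On such an interval, $z$ is within $\ell/24$ of an affine function that runs through two periods of $\sin(2\pi\,\cdot/\ell)$. Since $\frac12-\frac\pi{12}>\frac15$, each of the inequalities $\psi(z)\ge\ell/5$ and $\psi(z)\le-\ell/5$ holds on at least a third of $I$.

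Consider a particle outside $B$ that starts at $-2$. If $|\cos(2\pi X/\e)|>\frac12$ on all of $I$, the particle pays at least $\ell^2/10\ge\e/10$ on $I$. Otherwise it pays at least $\e/(8\pi)$, by Lemma \ref{lem:well}. Such particles have mass at least $\frac14$. Therefore
\[
\cJ^\e[X]\ge\frac14\cdot\frac\tau{8\ell}\cdot\frac\e{8\pi}\ge c\,\tau\sqrt\e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Here $L=\frac12v^2+\frac12\sin^2(2\pi y)\ge0$. Every particle can reach $\e\Z$ at cost $C\e$ and rest there for free, so $U\equiv0$. The lower bound is Lemma \ref{lem:well}.
\end{proof}

\section{Dynamic Optimal Transport Problem}\label{sec:ot}

\begin{proof}[Proof of Theorem \ref{thm:ot}]
Property $(\mathrm T_\theta)$ was proved in Sections \ref{sec:rate} and \ref{sec:1d}. Put $M=1+\dd_2^2(\mu,\nu)/\tau^2$. Straight lines along an optimal coupling of $\mu$ and $\nu$, together with \eqref{growth}, show that $|U^{\e_1}_{ot}(t,\mu,\nu)|\le C\tau M$ for every $\e_1$. This proves the theorem if $\tau<\e$. It also shows that every path within $\tau$ of optimal satisfies $\cE(X)\le CM$.

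Let $\tau\ge\e$. The path $\tilde X$ in \eqref{Tlong} has the same endpoints as $X$, so it also joins $\mu$ to $\nu$. Using \eqref{Tlong} in both directions gives
\[
|U^\e_{ot}(t,\mu,\nu)-U^{\e/k}_{ot}(t,\mu,\nu)|\le C(1+\tau)M\e^\theta .
\]
Let $k\to\infty$.
\end{proof}

\appendix
\section{A sufficient condition for (A4)}

\begin{proposition}\label{prop:suff}
Let $H_0$ satisfy (A1), and let $\alpha\in(1,2]$. Suppose that $H_0-c_0|p|^2$ is convex in $p$ for some $c_0>0$. Suppose also that $H_0$ is differentiable in $x$, with
\[
|D_xH_0(y,x,p)-D_xH_0(y,x',p')|\le C(1+|p|)|x-x'|^{\alpha-1}+C|p-p'| .
\]
Then (A4)(i) holds.
\end{proposition}

\begin{proof}
Let $p_0$ be the unique maximizer in the definition of $L_0(y,x,v)$. It depends continuously on $(y,x,v)$, and $|p_0|\le C(1+|v|)$. Put $\Lambda=-D_xH_0(y,x,p_0)$. For all $p$ and $z$,
\begin{align*}
-p\cdot v-H_0(y,x,p)&\le L_0(y,x,v)-c_0|p-p_0|^2,\\
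H_0(y,x,p)-H_0(y,x+z,p)&\le\Lambda\cdot z+C(1+|p_0|)|z|^\alpha+C|p-p_0||z| .
\end{align*}
Adding these inequalities and maximizing over $p$ gives
\[
L_0(y,x+z,v)\le L_0(y,x,v)+\Lambda\cdot z+C(1+|v|)|z|^\alpha+C|z|^2 .
\]
This proves the claim for $|z|\le1$. For $|z|\ge1$ it follows from \eqref{lip} and $|\Lambda|\le C(1+|v|)$.
\end{proof}

\end{document}
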